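# Extreme permanental roots of Wigner matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The roots of $\operatorname{Per}(z-H)$, for an $N\times N$ Wigner matrix $H$, are known to follow the semicircle law on $[-2i,2i]$. We determine the behaviour of the extreme roots. All roots lie within $O_{\mathbb P}(N^{-1/3})$ of the imaginary axis, and this is sharp for the GUE. At scale $N^{-2/3}$ around $2i$, they converge to the zeros of an explicit, universal random entire function. The top root has a limit law with upper tail $\exp(-x^{3+o(1)})$, so this law is not Tracy–Widom.

## 1. Introduction

Let $H$ be an $N\times N$ Hermitian matrix with independent entries on and above the diagonal. The $\sqrt N H_{ij}$, $i<j$, are copies of a variable $X$, and the $\sqrt N H_{ii}$ are copies of a real variable $X_0$. We assume
$$\mathbb EX=\mathbb EX_0=0,\qquad \mathbb E|X|^2=1,\qquad \mathbb E|X|^8+\mathbb EX_0^4<\infty .$$
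We also assume that either $X$ is real ($\beta=1$), or $\mathbb EX^2=0$ and $\bar X$ has the same law as $X$ ($\beta=2$). This includes the GOE and the GUE. Let $\zeta_1,\dots,\zeta_N$ be the roots of $\operatorname{Per}(z-H)$.

### Previous results

Fyodorov [F] conjectured that, for the GOE and GUE, the empirical measure of the $\zeta_j$ converges to the semicircle law on $[-2i,2i]$. Feng and Yao [FY] proved this, with almost sure convergence. They asked for the size of $\max|\Re\zeta_j|$ and of the overshoot beyond $\pm2i$. They also asked whether the edge process is of Airy type, and whether $\max\Im\zeta_j$ has a Tracy–Widom-type limit.

The strongest results we know of are those of Koehler and Leung [KL]. For Wigner matrices with four moments, and for $\alpha$-determinants with $|\alpha|\le 1$, they prove the almost sure semicircle law. At a fixed distance from the segment they also prove a functional limit theorem, an approximation in terms of an ordinary determinant, and the absence of roots. This gives $\max|\Re\zeta_j|=o_{\mathbb P}(1)$ and $\max\Im\zeta_j=2+o_{\mathbb P}(1)$.

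### New results

**Theorem 1 (location of the roots).**

(a) For every $\epsilon>0$ there is $K$ such that, for all large $N$, with probability at least $1-\epsilon$ every root satisfies
$$\Big(\frac{\Re\zeta_j}{2KN^{-1/3}}\Big)^2+\Big(\frac{\Im\zeta_j}{2+K^2N^{-2/3}}\Big)^2\le1 .$$

(b) For the GUE and every $L>0$, $\ \liminf_{N}\mathbb P(\max_j\Re\zeta_j>LN^{-1/3})>0$.

Put $\theta=2/\beta$ and $\mathbb H=\{w:\Re w>0\}$. With independent standard complex Gaussians $\vartheta_k$, define for $w\in\mathbb H$ and $s\in\mathbb C$
$$\mathcal X(w)=\sum_{k\ge1}\frac{\vartheta_k}{\sqrt k}\Big(\frac{w-1}{w+1}\Big)^k,\qquad
\mathcal A_\beta(s)=\frac1{2\pi i}\int_{1+i\mathbb R}e^{w^3/3-sw+\sqrt\theta\,\mathcal X(w)}\,dw .$$
Let $\mathcal M_\beta$ be the supremum of the real parts of the zeros of $\mathcal A_\beta$.

**Theorem 2 (edge universality).** The points $s_j=N^{2/3}(-i\zeta_j-2)$ converge in law, as a point process on $\mathbb C$ with the vague topology, to the zeros of $\mathcal A_\beta$. Moreover,
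$$N^{2/3}\big(\max_j\Im\zeta_j-2\big)\Rightarrow\mathcal M_\beta .$$

**Theorem 3 (the limit).** Almost surely, $\mathcal A_\beta$ is a nonzero entire function with infinitely many zeros, none of them real. There are $c,C>0$ such that, for large $x$,
$$e^{-Cx^3}\le\mathbb P(\mathcal M_\beta>x)\le e^{-cx^3}.$$

The edge process therefore lies off the line and is not an Airy process. The Tracy–Widom laws have upper tails $\exp(-x^{3/2+o(1)})$ [RRV]. By convergence of types, no centring and positive scaling of $\max\Im\zeta_j$ has a Tracy–Widom limit.

Our assumptions on the entries are stronger than those of [KL]. We do not treat local statistics in the bulk.

### Method and inputs

As in [KL], we expand in cycles and resum the matchings. The main step is an estimate for the mixed moment of two permanental and two determinantal cycle polynomials. It uses a supersymmetric form of the Hubbard–Stratonovich method behind the dualities of [F]. It carries the permanent–determinant relation, found at macroscopic distance in [KL], down to scale $N^{-1/3}$. This relation matches the *edge* of the permanental roots with the *centre* of the spectrum of $H$. The proof of Theorem 1(b) is inspired by the comparison of the Ising and spherical spin glasses in [DH].

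Let $m$ be the Stieltjes transform of the semicircle law, so that $m+1/m+z=0$. We use two known facts about eigenvalues.

**(E1)** [HK, Theorem 2.2 and Remark 2.4]. With $z=bN^{-1/3}$ and $\Im b>0$, put $Y_N(b)=N^{-1/3}(\operatorname{Tr}(H-z)^{-1}-Nm(z))$. The finite-dimensional laws of $Y_N$ converge to those of a centred complex Gaussian process $Y$ with $\mathbb EY(b)Y(b')=0$ and $\mathbb EY(b)\overline{Y(b')}=-\theta(b-\bar b')^{-2}$.

**(E2)** For the GUE, $N^{2/3}(\lambda_{\max}-2)$ is tight [RRV]. For fixed $J>0$ and $z=2+(1+i)JN^{-2/3}$, we have $\operatorname{Tr}(H-z)^{-1}-Nm(z)=O_{\mathbb P}(N^{2/3})$ [CMS, Theorem 1(i)].

**Conventions.** Put $h=N^{-1/3}$ and $(N)_k=N!/(N-k)!$. Since $-H$ satisfies the same assumptions as $H$, we work with $P(z)=\operatorname{Per}(z+H)$. Throughout, $N$ is large. Convergence and tightness of holomorphic functions refer to the locally uniform topology. By the sub-mean-value inequality, locally uniform second moment bounds control local suprema, and so give tightness.

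## 2. Cycle polynomials

Give an oriented cycle $\gamma=(i_1\dots i_k)$ of $k\ge1$ distinct indices the weight
$$H_\gamma=H_{i_1i_2}\cdots H_{i_ki_1}-N^{-1}\mathbf 1_{k=2}.$$
Summing over collections $\mathcal C$ of vertex-disjoint cycles, define
$$\Xi_\pm(t)=\sum_{\mathcal C}\prod_{\gamma\in\mathcal C}\big(\pm t^{|\gamma|}H_\gamma\big)=\sum_{k=0}^N\xi_k^\pm t^k,\qquad G_\pm(y)=\Xi_\pm(1/y),\qquad F_\pm(y)=y^NG_\pm(y).$$
Reversing orientations shows that the coefficients are real. For a standard real Gaussian $\chi$,
$$P(z)=\mathbb E_\chi F_+(z+\chi/\sqrt N),\qquad \det(z-H)=\mathbb E_\chi F_-(z+i\chi/\sqrt N).\tag{2.1}$$
Indeed, in the permutation expansions, split off $z$ from each diagonal factor and $1/N$ from each $|H_{ij}|^2$. The $n$ indices not covered by cycles then carry a sum over matchings, with weight $z$ per unmatched index and $\pm1/N$ per pair. This sum is $\mathbb E_\chi(z+\sqrt{\pm1/N}\,\chi)^n$.

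The weight of $\mathcal C$ is a product of centred functions of distinct independent entries. So two collections are orthogonal unless they differ only in orientations. Put $\sigma^2=\mathbb EX_0^2$. For an integer $d\ge\max(2,\sigma^2,\mathbb E|X|^4)$ we get
$$\mathbb E|\xi_k^\pm|^2\le\binom NkN^{-k}\sum_{\pi\in S_k}d^{\#\text{cycles}(\pi)}\le(k+1)^d\,(N)_kN^{-k}.\tag{2.2}$$

Let $\psi(y)=\log|y|$ for $|y|\ge1$ and $\psi(y)=(|y|^2-1)/2$ for $|y|\le1$. Then $(N)_kN^{-k}|y|^{2(N-k)}\le e\sqrt N e^{2N\psi(y)}$. This is clear for $|y|\ge1$, and for $|y|\le1$ the left side is at most $N!N^{-N}e^{N|y|^2}$. By Markov's inequality, with probability tending to one,
$$|F_\pm(y)|\le N^Ce^{N\psi(y)}\quad\text{for all }y\in\mathbb C.\tag{2.3}$$

## 3. A mixed fourth moment

Put $\varepsilon_1=\varepsilon_2=1$, $\varepsilon_3=\varepsilon_4=-1$, $\kappa=\mathbb E|X|^4-1-\theta$, and
$$\Theta(\tau)=(1-\tau)^{-\theta}\exp\big((\sigma^2-\theta)\tau+\kappa\tau^2/2\big).$$

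**Proposition 4.** Fix $\delta>0$. Suppose that $\eta\ge\delta h$, that $|t_a|\le1-\eta$ for $1\le a\le4$, and that $t_1t_2\ge0$ and $t_3t_4\ge0$. For $a<b<c$ put
$$\Delta_{abc}=\frac{(t_at_bt_c)^2}{N(1-t_at_b)(1-t_at_c)(1-t_bt_c)},\qquad\Delta=\max|\Delta_{abc}| .$$
There are constants $\gamma_{abc}$, depending only on $\beta$, such that
$$\mathbb E\prod_{a=1}^4\Xi_{\varepsilon_a}(t_a)=\prod_{a<b}\Theta(t_at_b)^{\varepsilon_a\varepsilon_b}\Big(1+\sum_{a<b<c}\gamma_{abc}\Delta_{abc}+O_\delta\big(\Delta^2+(N\eta)^{-1/2}\big)\Big).$$

*Proof.* Put $\rho=(N\eta)^{-1/2}$. Note that $\Delta=O(1)$, $(N\eta^2)^{-1}=O(\rho)$ and $\rho=O(h)$.

**Step 1: nilpotent variables.** For each site $i\le N$ and colour $a\le4$, take generators $\phi_i^a,\bar\phi_i^a$ of square zero. Those of colours 1 and 2 are even: they commute with everything. Those of colours 3 and 4 are odd (Grassmann). Put $n_i^a=\bar\phi_i^a\phi_i^a$.

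Let $\langle\cdot\rangle$ be the linear functional that equals 1 on every product of distinct $n_i^a$, including the empty product. It vanishes on monomials that contain exactly one of $\phi_i^a,\bar\phi_i^a$ for some $(i,a)$.

Set $b_{ij}^a=\varepsilon_at_a\bar\phi_i^a\phi_j^a$ and $B_{ij}=\sum_ab^a_{ij}$. These elements commute. A product of $b$'s has nonzero bracket only if the arcs $(i,j)$ of each colour form disjoint cycles. A $k$-cycle of colour $a$ contributes $(\varepsilon_at_a)^k\varepsilon_a^{k-1}=\varepsilon_at_a^k$. Hence
$$\prod_a\Xi_{\varepsilon_a}(t_a)=\Big\langle\exp\Big(\sum_{i,j}H_{ij}B_{ij}-\frac1N\sum_{i<j}\sum_ab^a_{ij}b^a_{ji}\Big)\Big\rangle.\tag{3.1}$$
The expectation of this is $\langle\prod_i\mathbb Ee^{H_{ii}B_{ii}}\prod_{i<j}e^{\mathcal K_{ij}}\rangle$, where
$$\mathcal K_{ij}=\log\mathbb Ee^{(XB_{ij}+\bar XB_{ji})/\sqrt N}-\frac1N\sum_ab^a_{ij}b^a_{ji}=\sum_{k=2}^8N^{-k/2}\mathcal K^{(k)}_{ij}.$$
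Here $\mathcal K_{ij}^{(k)}$ is a fixed homogeneous polynomial of degree $k$ in the eight variables $b^a_{ij},b^a_{ji}$. It is symmetric in $i,j$, because $X$ and $\bar X$ have the same law. Define $\mathcal K_{ii}$ by substituting $j=i$.

**Step 2: decoupling the sites.** Each monomial of $\mathcal K^{(k)}_{ij}$ is a scalar times $U_iV_j$. Here $U$ and $V$ are signed words of length $k$, of equal parity, in the generators of one site. So
$$\frac12\sum_{i,j}\mathcal K_{ij}=\sum_\alpha N^{-k_\alpha/2}\tau_\alpha\Big(\sum_iU_{\alpha,i}\Big)\Big(\sum_jV_{\alpha,j}\Big),$$
where $\alpha$ runs over a fixed finite set of *channels*, $k_\alpha$ is the word length, and $\tau_\alpha=O(1)$. Call $\alpha$ even or odd according to the parity of $U_\alpha$.

In degree two,
$$\frac12\sum_{i,j}\mathcal K^{(2)}_{ij}=\sum_{a<b}\sum_{i,j}\big(b^a_{ij}b^b_{ji}+(\theta-1)b^a_{ij}b^b_{ij}\big).$$
Thus each pair $a<b$ has $\theta$ channels of length 2, with $\tau_\alpha=t_at_b$. They are even exactly when $\varepsilon_a\varepsilon_b=1$. Setting $j=i$ gives $U_\alpha V_\alpha=\varepsilon_a\varepsilon_bn^an^b$, so $V_\alpha U_\alpha=n^an^b$ in all cases.

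Introduce variables $q_\alpha,\bar q_\alpha$. They are conjugate complex numbers for even $\alpha$, and new Grassmann generators for odd $\alpha$. Normalise the Lebesgue or Berezin integral by $\int e^{-\bar qq}=1$. In both cases $e^{\lambda^2UV}=\int e^{-\bar qq+\lambda(Uq+\bar qV)}$.

Put $\lambda_\alpha^2=N^{-k_\alpha/2}\tau_\alpha$, $x_\alpha=\lambda_\alpha q_\alpha$ and $\bar x_\alpha=\lambda_\alpha\bar q_\alpha$. The bracket now factorises over sites:
$$\mathbb E\prod_a\Xi_{\varepsilon_a}(t_a)=\int e^{-\sum\bar q_\alpha q_\alpha}\,\mathcal V^N,\qquad \mathcal V=\Big\langle\Sigma\exp\sum_\alpha(U_\alpha x_\alpha+\bar x_\alpha V_\alpha)\Big\rangle,\tag{3.2}$$
where
$$\Sigma=e^{-\mathcal K_{11}/2}\,\mathbb Ee^{H_{11}B_{11}}=1+\frac{\sigma^2-\theta}N\sum_{a<b}b^a_{11}b^b_{11}+O(N^{-3/2}).$$
Every nonconstant word in $\Sigma$ has length at least 4.

**Step 3: the monomials of $\mathcal V$.** For $k_\alpha=2$, substitute $(q_\alpha,\bar q_\alpha)=(1-\tau_\alpha)^{-1/2}(p_\alpha,\bar p_\alpha)$. For even channels this is a real rescaling, by the hypothesis on $t_1t_2$ and $t_3t_4$. For $k_\alpha>2$, just rename $q_\alpha$ as $p_\alpha$. The Jacobian is
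$$\prod_{a<b}(1-t_at_b)^{-\theta\varepsilon_a\varepsilon_b}.\tag{3.3}$$
Let $R=1+(\sum_{\alpha\text{ even}}|p_\alpha|^2)^{1/2}$. Give the Grassmann algebra of the odd $p$'s the $\ell^1$ norm of coefficients, which is submultiplicative.

Give $x_\alpha$ and $\bar x_\alpha$ weight $k_\alpha$, and first replace $\Sigma$ by 1. A site has eight generators, and the words of length 2 involve two different colours. So the nonconstant monomials of $\mathcal V$ have total weight $k\in\{4,6,8\}$. If such a monomial has $j$ factors of weight 2, its coefficient in $N\mathcal V$, in the variables $p$, is $O(N^{1-k/4}\eta^{-j/2})$. The possibilities are as follows.

* Weights $(2,2)$ give exactly $\sum_{k_\alpha=2}\tau_\alpha\bar q_\alpha q_\alpha$.
* Weight $(4)$ gives $\mathcal L=\sum_{k_\alpha=4}\sqrt{\tau_\alpha}(\langle U_\alpha\rangle p_\alpha+\langle V_\alpha\rangle\bar p_\alpha)$, which involves only even variables.
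* Weights $(2,2,2)$ give a cubic form $\mathcal T$. In each of its monomials the three colour pairs form a triangle $abc$, and the coefficient is a constant times $\pm\sqrt{\Delta_{abc}}$. Every triangle has two odd channels, so $\mathcal T$ is nilpotent and $\|e^{\mathcal T}\|\le CR^C$.
* In every other case either $k=6$ and $j\le1$, or $k=8$. The coefficient is then $O(\rho)$.

The term $\Sigma-1$ adds $c_*+O(\rho R^4)$ to $N\mathcal V$, where $c_*=(\sigma^2-\theta)\sum_{a<b}\varepsilon_a\varepsilon_bt_at_b$. Therefore
$$N(\mathcal V-1)=\sum_{k_\alpha=2}\tau_\alpha\bar q_\alpha q_\alpha+c_*+\mathcal L+\mathcal T+O(\rho R^4),\qquad\|\mathcal V-1\|\le \frac{CR^4}{N\eta}.\tag{3.4}$$

**Step 4: large fields.** Let $\mathcal V_0$ be $\mathcal V$ with the odd variables set to zero. Let $A_{12}\ge0$ be the sum of $\bar x_\alpha x_\alpha$ over the length-2 channels of the pair $(1,2)$, and define $A_{34}\ge0$ likewise.

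The monomials of $\mathcal V_0$ that use only weight-2 variables and the constant term of $\Sigma$ sum to $(1+A_{12})(1+A_{34})$. Every other monomial has at most two factors of weight 2. Its remaining factor is $O(R/N)$ or $O(R^2N^{-3/2})$. Hence
$$|\mathcal V_0|\le(1+A_{12})(1+A_{34})\big(1+CR/N+CR^2N^{-3/2}\big).$$
By nilpotency, $\mathcal V^N=\sum_{j\le C}\binom Nj\mathcal V_0^{N-j}(\mathcal V-\mathcal V_0)^j$. Using $1+A\le e^A$, we see that the integrand of (3.2) has norm at most $(NR)^Ce^{-R^2/2}$. So the region $R>\log N$ contributes less than any power of $1/N$.

**Step 5: small fields.** For $R\le\log N$, (3.4) gives $N\log\mathcal V=N(\mathcal V-1)+O(\rho R^8)$. So the integrand equals
$$e^{-\sum\bar p_\alpha p_\alpha+c_*+\mathcal L+\mathcal T}\,\big(1+O(\rho R^8)\big).$$
The error integrates to $O(\rho)$, and the main term may be integrated over the whole space at negligible cost. The forms $\mathcal L$ and $\mathcal T$ involve disjoint sets of variables.

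The Gaussian integral of $e^{\mathcal L}$ is
$$\exp\sum_{k_\alpha=4}\tau_\alpha\langle U_\alpha\rangle\langle V_\alpha\rangle=\exp\tfrac12\langle\mathcal K^{(4)}_{12}\rangle=\exp\Big(\frac\kappa2\sum_{a<b}\varepsilon_a\varepsilon_bt_a^2t_b^2\Big),$$
because $\kappa$ is the joint cumulant of $X,\bar X,X,\bar X$.

Odd powers of $\mathcal T$ integrate to zero, and in $\mathcal T^2$ only pairs of monomials from the same triangle contribute. So $e^{\mathcal T}$ integrates to $1+\sum\gamma_{abc}\Delta_{abc}+O(\Delta^2)$. Multiplying by $e^{c_*}$ and (3.3) completes the proof. ∎

## 4. Reciprocity

For $|y|>1$ put $D(y)=\Theta(y^{-2})G_+(y)G_-(y)$.

**Lemma 5.** (a) For fixed $K\ge4$ and large $N$, $\ \mathbb E\sup_{|y|\ge1+Kh}|D(y)-1|^2\le CK^{-3/2}$.

(b) $D(i(1+hw))\to1$ in probability, locally uniformly in $w\in\mathbb H$.

*Proof.* Let $t=1/y$ and $|t|=1-\eta$. Apply Proposition 4 at $(t,0,t,0)$ and at $(t,\bar t,t,\bar t)$. This gives
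$$\mathbb E|D(y)-1|^2=\sum\gamma_{abc}\Delta_{abc}+O\big(\Delta^2+(N\eta)^{-1/2}\big),$$
where each $\Delta_{abc}$ equals $\frac{|t|^4}{N(1-|t|^2)^2}\cdot\frac{t^2}{1-t^2}$ or its conjugate. In the setting of (b), the right side is $O(h)$. This proves (b).

For (a), average over the circle $|t|=1-\eta$, where $\eta=Kh/4$. Each $\Delta_{abc}$ has average zero, and $\Delta^2$ has average at most $N^{-2}\eta^{-5}$. For a holomorphic $f$, the supremum of $|f|^2$ on $|t|\le1-2\eta$ is at most $C/\eta$ times its average on this circle. This gives the bound $C(N\eta^3)^{-2}+C(N\eta^3)^{-1/2}$. Finally, $|y|\ge1+Kh$ implies $|t|\le1-2\eta$. ∎

For a base point $\omega\in\{i,1\}$ write
$$g_\pm(w)=G_\pm(\omega(1+hw)),\qquad\Omega_K=\{\Re w\ge K,\ |w|\le N^{1/10}\}.$$
Let $\mu=1$ if $\omega=i$, and $\mu=h^\theta$ if $\omega=1$. For $|t|,|u|\le1-ch$, Proposition 4 gives
$$\mathbb E|\Xi_+(t)\Xi_-(u)|^2\le C\Big(\frac{|1-tu|^2|1-t\bar u|^2}{(1-|t|^2)(1-|u|^2)}\Big)^\theta .$$
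Fix $w_*,\delta>0$. On the $\delta/2$-neighbourhood of $\Omega_\delta$ we then have $\mathbb E|g_\pm(w)g_\mp(w_*)|^2\le C\mu^2|w|^8$. Integrating against $|w|^{-12}$ and using the sub-mean-value inequality gives
$$\mathbb E\sup_{w\in\Omega_\delta}|w|^{-12}|g_\pm(w)g_\mp(w_*)|^2\le C_{w_*,\delta}\,\mu^2.\tag{4.1}$$

**Lemma 6.** For every $\epsilon>0$ there are $K\ge4$ and $A$ such that, with probability at least $1-\epsilon$, (2.3) holds, $|D-1|\le\frac12$ on $|y|\ge1+Kh$, and for both base points
$$|w|^{-A}\le|g_+(w)/g_+(K)|\le|w|^A\qquad(w\in\Omega_K).\tag{4.2}$$

*Proof.* Choose $K$ by Lemma 5(a). On the resulting event, $|g_+g_-|\ge c\mu$ on $\Omega_K$. Apply (4.1) to the numerators in
$$\frac{g_+(w)}{g_+(K)}=\frac{g_+(w)g_-(K)}{g_+(K)g_-(K)},\qquad\frac{g_+(K)}{g_+(w)}=\frac{g_+(K)g_-(w)}{g_+(w)g_-(w)}.$$
Constants can be absorbed into $|w|^A$ because $|w|\ge4$. ∎

## 5. Proof of Theorem 1(a)

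For a polynomial $\Pi$ and $|y|>1$, put
$$\widehat\Pi(y)=y^{-N}e^{N/(2y^2)}(1+y^{-2})^{1/2}\,\Pi(y-1/y).$$

**Lemma 7.** There is an absolute constant $c_0>0$ with the following property. Let $F$ be a polynomial, $G(y)=y^{-N}F(y)$, and $\Pi(z)=\mathbb E_\chi F(z+\chi/\sqrt N)$. Fix $|y|>1$ and put
$$\eta=\tfrac14\min(|y|-1,1),\qquad a=1+y^{-2},\qquad Q=N|a|\eta^2 .$$
Suppose that $1\le B\le c_0\sqrt Q$, that $|G(y)|\le M$, and that

1. $|G(y+x)-G(y)|\le M(e^{B|x|/\eta}-1)$ for $|x|\le\eta/2$;
2. $|F(y+x)|e^{-N\psi(y+x)}\le Me^{c_0Q(1+|x|/\eta)}$ for $|\Im x|\le\eta$.

Then $\widehat\Pi(y)=G(y)+O(MB/\sqrt Q)$.

*Proof.* A contour shift gives
$$\widehat\Pi(y)=\sqrt{\frac{Na}{2\pi}}\int_{\mathbb R}G(y+x)e^{N\Phi(x)}dx,\qquad\Phi(x)=\log(1+x/y)-x/y-x^2/2 .$$
The integrand is entire. We have $\Re a>0$ and $|a|\ge\eta$. For $|x|\le\frac12$, $\Phi(x)=-ax^2/2+O(|x|^3)$ and $\Phi'(x)=-ax+O(|x|^2)$.

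Let $\nu=(\bar a/|a|)^{1/2}$, so that $\Re\nu\ge2^{-1/2}$. Let $\ell=c_1\eta$, with $c_1$ a small absolute constant. Deform the contour into the segment $[-\ell\nu,\ell\nu]$ and the rays $\pm(\ell\nu+r)$, $r\ge0$.

The function $\widetilde\Phi(x)=\psi(y+x)-\log|y|-\Re(x/y+x^2/2)$ equals $\Re\Phi$ for $|x|\le\eta$. It is concave on horizontal lines, because $\psi$ is $C^1$ with horizontal second derivative at most 1. Bounding it by its tangent at $r=0$ gives
$$\widetilde\Phi(\pm(\ell\nu+r))\le-|a|\ell^2/4-|a|\ell r/2 .$$
By hypothesis 2 with $c_0=c_1^2/16$, the rays contribute $O(Me^{-cQ})$.

On the segment put $x=\nu v/\sqrt{N|a|}$, with $|v|\le c_1\sqrt Q$. Then $\sqrt{Na}\,dx=dv$ and $N\Phi=-v^2/2+O(|v|^3/\sqrt Q)$, where the error is at most $v^2/4$. Also $|G(y+x)-G(y)|\le M(e^{B|v|/\sqrt Q}-1)$. Gaussian integration finishes the proof. ∎

**Corollary 8.** Suppose that random polynomials $F$ satisfy the bound (2.3) with probability tending to one, and that $w\mapsto G(1+hw)$ is tight on $\mathbb H$. Then $\widehat\Pi(1+hw)-G(1+hw)\to0$ in probability, locally uniformly on $\mathbb H$.

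*Proof.* Here $Q\asymp N^{1/3}$. Apply Lemma 7 with $M=1+\sup_{|x|\le\eta}|G(y+x)|$ and, by the Schwarz lemma, $B=2$. ∎

*Proof of Theorem 1(a).* Work on the event of Lemma 6, with $\omega=i$. Let $K'\ge2K$ and $|y|\ge1+K'h$. We show that $P(y-1/y)\ne0$ if $K'$ is large. Since $P$ has real coefficients, we may assume $\Im y\ge0$.

Use the notation of Lemma 7 with $F=F_+$, and put $\Lambda=|a|/h\ge\eta/h\ge K'/4\ge2$. We claim that
$$|F_+(y+x)|e^{-N\psi(y+x)}\le|G_+(y)|\,\big(\Lambda(1+|x|/\eta)\big)^{A'}\qquad(|\Im x|\le\eta),\tag{5.1}$$
with $A'\ge1$ independent of $K'$.

By (2.3) and $|D(y)|\ge\frac12$, we have $|G_+(y)|\ge N^{-C}$. With (2.3), this proves (5.1) when $\Lambda(1+|x|/\eta)\ge N^{1/20}$.

Otherwise $y$ is close to $i$. Write $y=i(1+hw)$ and $y+x=i(1+hw')$. Then $|w|,|w'|\le C\Lambda(1+|x|/\eta)\le N^{1/10}$, and $|y|-1=h(\Re w+o(1))$. Hence $\Re w,\Re w'\ge\frac34K'-o(1)\ge K$, and (5.1) follows from (4.2).

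The function $G_+$ has no zero in the disc of radius $\eta$ about $y$. By (5.1) and the Borel–Carathéodory inequality,
$$\big|\log\big(G_+(y+x)/G_+(y)\big)\big|\le B|x|/\eta\quad(|x|\le\eta/2),\qquad B=4A'\log(2\Lambda).$$
Also $Q=\Lambda(\eta/h)^2\ge\Lambda K'^2/16$, so $B/\sqrt Q\le CA'/K'$. For large $K'$, Lemma 7 applies with $M=|G_+(y)|$ and gives
$$\widehat P(y)=G_+(y)\big(1+O(A'/K')\big)\ne0 .$$

Finally, $y\mapsto y-1/y$ maps $\{|y|\ge r\}$ onto the closed exterior of the ellipse with real semi-axis $r-1/r$ and imaginary semi-axis $r+1/r$. For $r=1+K'h$, these are at most $2K'h$ and $2+K'^2h^2$. ∎

## 6. Proof of Theorem 3

Summing the series gives
$$\mathbb E\mathcal X(w)\overline{\mathcal X(w')}=\log\frac{(w+1)(\bar w'+1)}{2(w+\bar w')},\qquad\mathbb E\mathcal X'(w)\overline{\mathcal X'(w')}=(w+\bar w')^{-2}.\tag{6.1}$$
In particular, $\mathcal X(R\,\cdot)-\mathcal X(R)$ has the law of $\mathcal X$ for every $R>0$.

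Put $\|p\|=\sup_{\Re w\ge1/4}|p(w)/w|$. By (6.1), $\mathbb E|\mathcal X(w)/w|^4$ is integrable over $\Re w\ge1/8$. So $\|\mathcal X\|<\infty$ almost surely, and Fernique's theorem gives
$$\mathbb P(\|\mathcal X\|>x)\le Ce^{-cx^2}.\tag{6.2}$$

**Existence of zeros.** We have $|e^{w^3/3}|=e^{b^3/3-bv^2}$ at $w=b+iv$. So $\mathcal A=\mathcal A_\beta$ is entire, and its contour can be moved to any line $\Re w=b\ge1$. Fourier uniqueness shows that $\mathcal A\not\equiv0$.

Taking $b=1+\sqrt{|s|}$ shows that $\mathcal A$ has order at most $3/2$. Taking $b$ fixed shows that $\mathcal A(s)=O(e^{-bs})$ as $s\to+\infty$, for every $b$. If $\mathcal A$ had finitely many zeros, Hadamard's theorem would make it a polynomial times an exponential, which contradicts this decay.

**No real zeros.** Condition on $(\vartheta_k)_{k\ge2}$ and regard $\mathcal A$ as an entire function of $(s,\vartheta_1)$. Suppose that $\mathcal A(s_0,\cdot)\equiv0$ for some real $s_0$. Differentiating in $\vartheta_1$ shows that the defining integral still vanishes after inserting any power of $(w-1)/(w+1)$, and hence any power of $(w+1)^{-1}$. Since $k!(w+1)^{-k-1}=\int_0^\infty r^ke^{-r(w+1)}dr$, we get
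$$\int_0^\infty\mathcal A(s_0+r,\vartheta_1)\,r^ke^{-r}dr=0\qquad(k\ge0).$$
The bounded function $r\mapsto\mathcal A(s_0+r,\vartheta_1)$ then vanishes on $[0,\infty)$, which is impossible.

So Weierstrass preparation in $\vartheta_1$ applies at every zero with real $s$. Locally, the zero set consists of finitely many Puiseux branches $\vartheta_1(s)$. Their values at real $s$ form a set of planar measure zero, which $\vartheta_1$ avoids almost surely.

**Upper tail bound.** By scale invariance, the zeros of $s\mapsto\mathcal A(R^2s)$, for $R\ge1$, have the law of the zeros of
$$I_n(s;p)=\int_{1+i\mathbb R}e^{nf(u)}du,\qquad f(u)=u^3/3-su+p(u),$$
with $n=R^3$ and $p=\sqrt\theta\,\mathcal X/n$.

Let $\mathcal S=\{1\le|s|\le4,\ \Re s\ge0\}$. Let $s\in\mathcal S$, and let $p$ be any holomorphic function on $\mathbb H$ with $\|p\|\le\delta$, a small absolute constant. By Rouché's theorem, $f$ has a unique critical point $u_*=u_*(s)$ with $|u_*-\sqrt s|<1/10$. In particular $\Re u_*>0.6$. For all real $v$,
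$$f(u_*+iv)-f(u_*)=-u_*v^2-iv^3/3+O(\delta v^2).$$
This follows from Cauchy's estimates for $|v|\le1$, and from the linear growth of $p$ for $|v|\ge1$. The real part is at most $-v^2/2$. Laplace's method on the line $u_*+i\mathbb R$ gives, uniformly in $s$ and $p$,
$$I_n(s;p)=i\,e^{nf(u_*)}\sqrt{\frac{2\pi}{nf''(u_*)}}\,\big(1+O(n^{-1/2})\big).\tag{6.3}$$
This is nonzero for large $n$. By (6.2), $\mathcal A$ has a zero in $R^2\mathcal S$ with probability at most $Ce^{-cR^6}$. Summing over $R=2^j\sqrt x$, $j\ge0$, gives the upper bound.

**Lower tail bound.** Let $p_0(u)=8d^4\big(\frac1{1+d}-\frac1{u+d}\big)$, with $d\in(0,\frac12)$ so small that $\|p_0\|\le\delta/2$. The function $\varsigma(u)=u^2+p_0'(u)$ satisfies $\varsigma'>0$ on $(d,\infty)$, $\varsigma'(d)=0$ and $\varsigma(d)=3d^2$.

We claim that if $n\to\infty$ and $\|p_n-p_0\|\to0$, then $I_n(\cdot\,;p_n)$ eventually has a zero with $\Re s>d^2$. Suppose not. Then, along a subsequence, the functions $n^{-1}\log|I_n|$ are harmonic on that half-plane and locally uniformly bounded above. By (6.3), they converge on $\mathcal S$ to $\Re f(u_*(s))$, computed with $p_0$. By Harnack's inequality, a further subsequence converges to a harmonic function on the whole half-plane.

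Since $\frac d{ds}f(u_*(s))=-u_*(s)$, the function $u_*$ extends holomorphically to $\Re s>d^2$. On $(1,4)$, and hence on $(3d^2,\infty)$, it is the inverse of $\varsigma|_{(d,\infty)}$. That inverse has infinite derivative at $3d^2$. This contradiction proves the claim.

As a power series in $(u-1)/(u+1)$, $p_0$ has no constant term and has radius of convergence greater than 1. So it lies in the Cameron–Martin space of $\mathcal X$. For a large constant $C_1$, the shift inequality for symmetric sets gives
$$\mathbb P\big(\|\sqrt\theta\mathcal X-np_0\|\le C_1\big)\ge e^{-Cn^2}\,\mathbb P\big(\|\sqrt\theta\mathcal X\|\le C_1\big)\ge\tfrac12e^{-Cn^2}.$$
With the claim, this gives $\mathbb P(\mathcal M_\beta>d^2R^2)\ge\frac12e^{-CR^6}$ for large $R$. ∎

## 7. Proof of Theorem 2

Take $\omega=i$. By Lemma 5(b), $g_+g_-\to1/\Theta(-1)$ in probability. By (2.3), $|g_\pm(1)|\ge N^{-C}$ with probability tending to one, and we work on this event. By (4.1), the functions $f_\pm=g_\pm/g_\pm(1)$ are tight on $\mathbb H$. Since $f_+f_-\to1$, their subsequential limits have no zeros.

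**Identifying the limit of $f_+$.** Apply Corollary 8 to $F(y)=i^{-N}F_-(iy)/g_-(1)$. By (2.1), $\Pi(z)$ is a constant multiple of $\det(iz-H)$, and we get $\widehat\Pi(1+hw)-f_-(w)\to0$. For $z=y-1/y$ we have $m(iz)=i/y$. Hence, for $y$ near 1,
$$\partial_y\log\widehat\Pi(y)=-i(1+y^{-2})\big[\operatorname{Tr}(H-iz)^{-1}-Nm(iz)\big]+O(1).$$
Fix $w\in\mathbb H$. Evaluate this at $y=1+hw_N$, where $w_N\to w$ is chosen so that $z=2hw$. This gives
$$f_-'(w)/f_-(w)=-2i\,Y_N(2iw)+o_{\mathbb P}(1).$$
By (E1), the right side converges to a circularly symmetric Gaussian process with covariance $\theta(w+\bar w')^{-2}$. Using (6.1), $f_+f_-\to1$ and $f_+(1)=1$, we conclude that
$$f_+\Rightarrow e^{\sqrt\theta\,\mathcal X}\quad\text{on }\mathbb H.\tag{7.1}$$

**Convergence of the polynomial.** In (2.1), take $z=i(2+h^2s)$ and shift the contour so that the argument of $F_+$ is $i(1+hw)$ with $\Re w=1$. This gives the exact identity
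$$P(i(2+h^2s))=C_N\,e^{N(1+h^2s)^2/2}\,\mathcal A^{(N)}(s),\qquad \mathcal A^{(N)}(s)=\frac1{2\pi i}\int_{1+i\mathbb R}e^{\Psi_N(w)-sw}f_+(w)\,dw .$$
Here $C_N\ne0$ does not depend on $s$, and
$$\Psi_N(w)=N\big[\log(1+hw)-hw+h^2w^2/2\big]\to w^3/3 .$$
Moreover,
$$\Re\Psi_N(1+iv)-\Psi_N(1)\le\tfrac N2h^2v^2\big((1+h)^{-2}-1\big)\le-v^2/4 .$$

For a suitable $C$, the variable $\sup_{\Re w=1}|w|^{-C}|f_+(w)|$ is tight. For $|w|\le N^{1/10}$ this follows from (4.1), and for larger $|w|$ it follows from (2.3). So the tails of the integral are uniformly small, and (7.1) gives $\mathcal A^{(N)}\Rightarrow\mathcal A_\beta$. The zeros of $\mathcal A^{(N)}$ are exactly the $s_j$. Hurwitz's theorem now gives convergence of the point processes.

**The top root.** Note that $\Re s_j=N^{2/3}(\Im\zeta_j-2)$. By Skorokhod's theorem, we may assume that $\mathcal A^{(N)}\to\mathcal A_\beta$ almost surely. Then $\liminf_N\max_j\Re s_j\ge\mathcal M_\beta$, and $\mathcal M_\beta$ is finite by Theorem 3.

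By Theorem 1(a), with probability at least $1-\epsilon$ all $s_j$ lie in the parabolic region
$$(\Im s)^2\le4K^2(K^2-\Re s).$$
For $\delta>0$, the part of this region with $\Re s\ge\mathcal M_\beta+\delta$ is compact and contains no zero of $\mathcal A_\beta$. So it eventually contains no $s_j$. Hence $\limsup_N\mathbb P(\max_j\Re s_j>\mathcal M_\beta+\delta)\le\epsilon$. ∎

## 8. Proof of Theorem 1(b)

In this section $H$ is a GUE matrix, with eigenvalues $\lambda=(\lambda_1>\dots>\lambda_N)$, and $\omega=1$. Put
$$W(t)=\mathbb E[\Xi_+(t)\mid\lambda],\qquad S(z)=\mathbb E[P(z)\mid\lambda].$$
We first show that $P$ is close to $S$ at scale $h$ near the origin. We then create a zero of $S$ by moving $\lambda_1$.

**Lemma 9.** Fix $K>0$, and let $u=(1+hK)^{-1}$ and $t=(1+hw)^{-1}$. Locally uniformly in $w\in\mathbb H$,
$$\mathbb E\big[|\Xi_+(t)-W(t)|^2\,\Xi_-(u)^2\big]=O(h^3).$$

*Proof.* For a matrix $B$, let $e_B(H)=\exp(N\operatorname{Tr}BH-\frac N2\operatorname{Tr}B^2)$. This is the Wick ordering of $e^{N\operatorname{Tr}BH}$. By (3.1), $\Xi_+(t)=\langle e_{t\phi\bar\phi^{\mathsf T}/N}(H)\rangle$. Thus $\Xi_+(t)$ is the Wick ordering of $\operatorname{Per}(1+tH)$, and likewise $\Xi_-(u)$ is that of $\det(1-uH)$. Wick ordering commutes with unitary conjugation, so $\Phi=\Xi_-(u)^2$ depends only on $\lambda$. The quantity to be bounded is therefore $\mathbb E|\Xi_+(t)|^2\Phi-\mathbb E|W(t)|^2\Phi$.

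A principal $k\times k$ subpermanent is the quadratic form of $H^{\otimes k}$ at a unit vector of $\operatorname{Sym}^k\mathbb C^N$. By Schur's lemma, its unitary average is the normalised trace on $\operatorname{Sym}^k\mathbb C^N$. This also equals $\mathbb E_v(v^*Hv)^k$, for a uniform unit vector $v$. Hence
$$W(t)=\sum_k(N)_kN^{-k}t^k\,[s^k]\,\mathbb E_ve_{svv^*}(H).\tag{8.1}$$

A Gaussian shift gives $\mathbb E[e_{B_1}e_{B_2}\Phi]=e^{N\operatorname{Tr}B_1B_2}\varphi(B_1+B_2)$, where $\varphi(B)=\mathbb E\Phi(H+B)$. We have
$$\varphi(B)=\int_0^\infty e^{-x}\det\big((1-uB)^2+\nu^2\big)\,dx,\qquad\nu^2=u^2x/N.$$
For diagonal $B$, this is the computation leading to (3.2), with colours 3 and 4 only. There is one channel, $\Sigma=1$, and site $j$ contributes $(1-uB_{jj})^2+u^2|q|^2/N$. The formula extends to all $B$ by unitary invariance and polynomiality.

For $B_1,B_2$ of rank one, put $s_a=\operatorname{Tr}B_a$ and $r=\operatorname{Tr}B_1B_2$. Then
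$$\varphi(B_1+B_2)=\int_0^\infty e^{-x}(1+\nu^2)^{N-2}\prod_\pm\big[(1-us_1\pm i\nu)(1-us_2\pm i\nu)-u^2r\big]\,dx .$$
We have $\int_0^\infty e^{-x}(1+\nu^2)^{N-2}\nu^p\,dx=O(h^{p-1})$. So $\varphi$ is a linear combination of terms
$$(1-us_1)^j(1-us_2)^kr^n,\quad j,k,n\le2,\quad\text{with coefficients }O(h^{3-j-k-2n}).\tag{8.2}$$

Counting balanced monomials in the bracket shows that $\mathbb E|\Xi_+(t)|^2\Phi$ is obtained from the power series $e^{Nr}\varphi$ by the linear substitution
$$r^ls_1^js_2^k\mapsto|t|^{2l}\frac{l!\,(N)_l}{N^{2l}}\cdot\frac{t^j(N-l)_j}{N^j}\cdot\frac{\bar t^{\,k}(N-l)_k}{N^k},$$
where terms with $l>N$ vanish. For independent uniform unit vectors, $\mathbb E|v^*v'|^{2l}=l!/(N(N+1)\cdots(N+l-1))$. So, by (8.1), $\mathbb E|W(t)|^2\Phi$ is obtained by the same substitution with the extra factor
$$\prod_{0\le i<l}\frac{N-i}{N+i}\in[1-l^2/N,\,1].$$

For fixed $l$ and $j\le2$, the substitution sends the factor $(1-us_a)^j$ to $O((h+l/N)^j)$. So each term of (8.2) contributes to the difference at most
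$$Ch^{3-j-k-2n}\sum_{l\ge0}|t|^{2l}\Big(\frac lN\Big)^n\frac{l^2}N\Big(h+\frac lN\Big)^{j+k}=O(h^3).\qquad∎$$

**Step 1: limits near the origin.** Call a holomorphic function $Z$ on $\mathbb H$ *tame* if there are $K,A$ such that $|w|^{-A}\le|Z(w)|\le|w|^A$ for $\Re w\ge K$. Put
$$\nu_N=\max_{1\le w\le2}|\widehat S(1+hw)|,\qquad Z_N(w)=\widehat S(1+hw)/\nu_N.$$
We claim that $Z_N$ is tight, that its subsequential limits are almost surely tame, and that
$$\widehat P(1+hw)/\nu_N-Z_N(w)\to0\quad\text{in probability, locally uniformly on }\mathbb H.\tag{8.3}$$

Given $\epsilon$, take $K$ from Lemma 6. By (4.1), the functions $h^{-1}g_-(K)g_+$ are tight. By Lemma 6, each of their subsequential limits is tame with probability at least $1-\epsilon$.

By Jensen's inequality, (2.2) and hence (2.3) also hold for $y^NW(1/y)$. By Lemma 9 and Corollary 8, both $h^{-1}g_-(K)\widehat P(1+hw)$ and $h^{-1}g_-(K)\widehat S(1+hw)$ differ from $h^{-1}g_-(K)g_+(w)$ by $o_{\mathbb P}(1)$.

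Dividing by the maximum modulus on $[1,2]$ is continuous at nonzero functions and preserves tameness. Since $\epsilon$ is arbitrary, the claim follows.

**Step 2: moving the top eigenvalue.** Write $\lambda_1=2+h^2a_N$. By (E2), $a_N$ is tight. For an integer $b\ge1$, let $\lambda^{(b)}$ be $\lambda$ with $\lambda_1$ increased by $bh^2$. If $\varrho$ is the joint density of the ordered eigenvalues, then
$$\log\frac{\varrho(\lambda^{(b)})}{\varrho(\lambda)}=\int_{\lambda_1}^{\lambda_1+bh^2}\Big(\sum_{j\ge2}\frac2{x-\lambda_j}-Nx\Big)dx .$$
Fix $J$ and put $z=2+(1+i)Jh^2$, so that $m(z)=-1+O(h)$. On the event $a_N+b\le J$, (E2) gives
$$\sum_{j\ge2}\frac1{x-\lambda_j}\ge\sum_{j\ge2}\Re\frac1{z-\lambda_j}\ge N-O_{\mathbb P}(h^{-2}),$$
while $Nx\le2N+J/h$. So the logarithm of the density ratio is bounded below in probability.

The shift $\lambda\mapsto\lambda^{(b)}$ is injective and preserves Lebesgue measure. Hence, for each $\epsilon$, there is $C_{\epsilon,b}$ such that, for large $N$ and all Borel sets $E$,
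$$\mathbb P(\lambda^{(b)}\in E)\le\epsilon+C_{\epsilon,b}\,\mathbb P(\lambda\in E).\tag{8.4}$$

**Step 3: an exact relation.** By the use of Schur's lemma above, $S(z)$ is a constant times the complete symmetric polynomial of degree $N$ in the $z+\lambda_j$. That is,
$$S(z)=c_N\oint\frac{(z+x)^{2N-1}}{\prod_j(x-\lambda_j)}\,dx,$$
where the contour encloses all eigenvalues. It follows that $(2N-1)S(z)-(z+\lambda_1)S'(z)$ does not depend on $\lambda_1$.

Put $z=y-1/y$ and $y=1+hw$. Then
$$\frac d{dz}\log\big(y^Ne^{-N/(2y^2)}\big)=\frac Ny,\qquad 2-\frac{z+\lambda_1}y=h^2\Big(\frac{w^2}{y^2}-\frac{a_N}y\Big).$$
So, up to a deterministic factor, this invariant expression equals
$$\nu_N\big[(w^2-a_N+o(1))Z_N(w)-(1+o(1))Z_N'(w)\big],\tag{8.5}$$
uniformly for bounded $w$ and $a_N$.

**Step 4: conclusion.** Suppose that $\mathbb P(\max\Re\zeta_j>Lh)\to0$ along a subsequence. Let $Z_N^{(b)}$ be $Z_N$ computed from $\lambda^{(b)}$. By (8.4), it is tight. Along a further subsequence, $(a_N,Z_N,Z_N^{(1)},Z_N^{(2)},\dots)$ converges in law to some $(a,Z,Z^{(1)},Z^{(2)},\dots)$.

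By (8.3) and Hurwitz's theorem, $Z$ almost surely has no zero with $\Re w>L$. By (8.4), the law of each $Z^{(b)}$ is absolutely continuous with respect to that of $Z$. So, almost surely, every $Z^{(b)}$ is tame and has no zero with $\Re w>L$.

Put $\alpha=a+b$ and $U=(w^2-a-\partial_w)Z$. By (8.5), $U$ and $(w^2-\alpha-\partial_w)Z^{(b)}$ are linearly dependent. Neither is identically zero, because $e^{w^3/3-cw}$ is not tame for any $c$. Solving the differential equation, and using tameness at $+\infty$, gives
$$e^{\alpha w-w^3/3}Z^{(b)}(w)=c_b\int_w^{w+\infty}e^{\alpha x-x^3/3}U(x)\,dx,\qquad c_b\ne0 .\tag{8.6}$$

By tameness and the gradient estimate for harmonic functions, $Z'/Z=O(\log|w|/|w|)$ for large $w$ with $|\arg w|\le\pi/4$. Since $U=Z\,(w^2-a-Z'/Z)$, it follows that $|U'/U|\le1$ for large $w$ with $|\arg w|\le\pi/8$.

In (8.6), substitute $x=\sqrt\alpha+\alpha^{-1/4}\xi$ and $w=\sqrt\alpha+\alpha^{-1/4}\xi_0$. Then
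$$\alpha x-x^3/3=\tfrac23\alpha^{3/2}-\xi^2-\tfrac13\alpha^{-3/4}\xi^3 .$$
Divide the integral by $\alpha^{-1/4}e^{2\alpha^{3/2}/3}U(\sqrt\alpha)$ and let $b\to\infty$. By dominated convergence, the result tends to $\int_{\xi_0}^{\xi_0+\infty}e^{-\xi^2}d\xi$, locally uniformly in $\xi_0\in\mathbb C$.

This entire function has order 2. It tends to $\sqrt\pi$ at $-\infty$ and to $0$ at $+\infty$, so it is not the exponential of a polynomial. It therefore has a zero. By Hurwitz's theorem, for large $b$ the function $Z^{(b)}$ has a zero at $\sqrt\alpha+O(\alpha^{-1/4})$. The real part of this zero exceeds $L$, which is a contradiction. ∎
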